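\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}

\title[Recursive freeness of small line arrangements]
{A short proof that the smallest free but not recursively free
line arrangement has 13 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

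\begin{abstract}
Abe, Kawanoue and Nozawa proved that a free arrangement of at most 12
complex lines is inductively free apart from three exceptions, that the
exceptions are recursively free, and that recursive freeness can fail for
13 lines. We give a short proof of this theorem which needs no computer.
The classification is obtained by counting the intersection points that are
not joined to a point of highest multiplicity. It holds for any number of
lines, provided that the smaller exponent is at most 5. For the example,
freeness follows from a dimension count, and free extensions are ruled out
with the help of reduction modulo 7.
\end{abstract}

\maketitle

\section{Introduction}

Terao's addition-deletion theorem tells us when freeness survives the
addition or removal of one hyperplane. It leads to two classes of central
arrangements in $\bC^3$. An arrangement is \emph{inductively free} if it
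can be reached from the empty arrangement by adding one plane at a time,
with every arrangement on the way being free. It is \emph{recursively free}
if the same can be done when each step either adds or removes one plane.

Cuntz and Hoge \cite{CH} found a free arrangement of 27 planes outside the
second class. An example with 13 planes was then discovered by Abe, Kawanoue
and Nozawa \cite{AKN} and, independently, by Cuntz \cite{C}. That 13 is the
minimum was shown in \cite{AKN}. The two preprints were merged into
\cite{ACKN}. Our purpose is to simplify the proof of this result. We state
it for lines in $\bP^2=\bP^2_\bC$.

\begin{thm}[\cite{AKN,ACKN}]\label{Main}
\textup{(1)} Every free arrangement $\cA$ of at most $12$ lines is
recursively free. If it is not inductively free, then it is one of the
following.
\begin{enumerate}
\item[(i)] The dual Hesse arrangement: $9$ lines, whose intersection points
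are $12$ triple points.
\item[(ii)] The pentagonal arrangement: $11$ lines, whose intersection
points are $10$ double, $5$ triple and $5$ quadruple points, with at most
$5$ of them on any line of $\cA$.
\item[(iii)] The monomial arrangement of $G(4,4,3)$: $12$ lines, whose
intersection points are $16$ triple and $3$ quadruple points.
\end{enumerate}
Each description determines the arrangement up to projective equivalence,
and the three are realized over $\bQ[\sqrt{-3}]$, $\bQ[\sqrt5]$ and
$\bQ[\sqrt{-1}]$ respectively. In particular, freeness implies inductive
freeness if $|\cA|\le8$ or $|\cA|=10$.

\textup{(2)} Some arrangement of $13$ lines defined over $\bQ$, hence over
$\bQ[\sqrt3]$, is free and not recursively free.
\end{thm}

Our argument for (1) depends only on the smaller exponent. It therefore
gives the following statement, whose case $a\le4$ is in \cite{AKN}.

\begin{thm}\label{le5}
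Let $\cA$ be a free line arrangement with exponents $(1,a,b)$, where
$a\le b$ and $a\le5$. Then $\cA$ is inductively free or is one of
\textup{(i)--(iii)}. In either case it is recursively free.
\end{thm}

Let us compare this with earlier work. The classification in
\cite{AKN,ACKN} first reduces, by a theorem of Abe \cite{A}, to arrangements
with at most $a$ intersection points on each line. We keep that reduction.
Those papers then list six possible distributions of multiplicities and
treat them by reconstructing lattices and realizations. They also classify
the free extensions of (i) and (ii), using lattice automorphisms and Galois
conjugation. For the example, \cite{AKN} uses Yoshinaga's criterion and a
list of candidate lines checked with Maple. More recent classifications of
small free arrangements rest on computer enumeration of matroids; see
\cite{BK}, \cite[\S3]{DKP} and \cite{AS}.

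Here one counting formula shows that a point of highest multiplicity is
joined to all other intersection points except two or three. Two missing
points lead to a monomial arrangement, and three lead to the pentagon. The
only nonlinear equation to be solved is $s(s-1)=1$, and the free extensions
need not be classified. The example is the one of \cite{AKN,C}, for a
convenient value of its parameter and in convenient coordinates. Only its
verification is new. Throughout, we rely on four textbook results from
\cite{OT}, and no result of \cite{AKN,ACKN} is assumed. Other borrowed ideas
are credited where they occur.

The paper runs as follows. The tools and the counting formula are in
\S\ref{prel}. The exceptions are identified in \S\ref{S9} and \S\ref{S11}.
In \S\ref{add} we deduce Theorem \ref{le5} and Theorem \ref{Main} (1).
Theorem \ref{Main} (2) is proved in \S\ref{13}.

\section{Preliminaries}\label{prel}

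Put $S=\bC[x,y,z]$, and let $\alpha_H$ be a linear form defining the line
$H$. For a line arrangement $\cA$, let $D(\cA)$ be the $S$-module of
derivations $\theta$ of $S$ with $\theta(\alpha_H)\in S\alpha_H$ for all
$H\in\cA$. It is graded by the degree of the coefficients. The arrangement
is \emph{free} if this module is free. If moreover $\cA\ne\emptyset$, there
is a homogeneous basis containing the Euler derivation $\theta_E$, and its
degrees $\exp(\cA)=(1,a,b)$ are the \emph{exponents}. As in \cite{AKN},
$\cF_\ell$ and $\cR_\ell$ denote the sets of free and of recursively free
arrangements of $\ell$ lines.

For a point $P$, let $\cA_P$ be the set of lines of $\cA$ through $P$, and
let $m_P=|\cA_P|$ be its \emph{multiplicity}. We call $P$ an
\emph{intersection point} if $m_P\ge2$. Sums over points always run over
intersection points. For any line $H$, let $n_{\cA,H}$ be the number of
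points in which $H$ meets the lines of $\cA\setminus\{H\}$. For
$L\notin\cA$ we put
\[
w_\cA(L)=|\cA|-n_{\cA,L}=\sum_{P\in L}(m_P-1).
\]
The following results of Saito and Terao are in \cite[Chapter 4]{OT}.

\begin{thm}[Saito's criterion]\label{saito}
Three homogeneous elements of $D(\cA)$ form a basis if they are independent
over $S$ and their degrees add up to $|\cA|$.
\end{thm}

\begin{thm}[Factorization]\label{fac}
If $\cA$ is free with exponents $(1,a,b)$, then
\begin{equation}\label{type}
|\cA|=a+b+1,\qquad \sum_P(m_P-1)=ab+a+b.
\end{equation}
\end{thm}

\begin{thm}[Addition-deletion]\label{ad}
Let $H\in\cA$, $|\cA|\ge2$ and $\cA'=\cA\setminus\{H\}$. Any two of the
following imply the third: $\cA$ is free with exponents $(1,c,d+1)$;
$\cA'$ is free with exponents $(1,c,d)$; $n_{\cA,H}=c+1$.
If $\cA$ and $\cA'$ are both free, then all three hold for some $c,d$.
\end{thm}

\begin{thm}[Terao's polynomial]\label{poly}
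For $L\notin\cA$ there is a nonzero binary form of degree $w_\cA(L)$ on $L$
which divides $\theta(\alpha_L)|_L$ for every $\theta\in D(\cA)$.
\end{thm}

We need only the following part of Abe's theorem \cite{A}, and we include
its proof.

\begin{lem}\label{del}
Let $\cA$ be free with exponents $(1,a,b)$. If $H\in\cA$ and $n_{\cA,H}>a$,
then $\cA\setminus\{H\}$ is free.
\end{lem}

\begin{proof}
By Theorem \ref{ad} we may assume that $n=n_{\cA,H}>a+1$. Take a basis
$\theta_E,\theta_1,\theta_2$ with $\deg\theta_1=a$. The restriction of $\cA$
to $H$ is an arrangement of $n$ lines through the origin of $\bC^2$, so its
exponents are $(1,n-1)$. Hence $\theta_1|_H$ is a multiple of the Euler
derivation. After subtracting a multiple of $\theta_E$, we can write
$\theta_1=\alpha_H\theta'$. Then $\theta_E,\theta',\theta_2$ is a basis of
$D(\cA\setminus\{H\})$ by Theorem \ref{saito}.
\end{proof}

\begin{defn}
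We say that $\cA$ has \emph{type} $(a,b)$ if $a\le b$ are integers
satisfying \eqref{type}. For $\ell\ge2$, let $\cS_\ell$ be the set of
arrangements of $\ell$ lines which have a type $(a,b)$ and satisfy
$n_{\cA,H}\le a$ for all $H\in\cA$.
\end{defn}

Unlike \cite{AKN}, we do not ask members of $\cS_\ell$ to be free. Any
arrangement described by (i), (ii) or (iii) belongs to $\cS_\ell$, with type
$(4,4)$, $(5,5)$ or $(5,6)$. Indeed, \eqref{type} is immediate, and in (i)
and (iii) the absence of double points gives $n_{\cA,H}\le(\ell-1)/2$.

\begin{defn}
Two distinct intersection points are \emph{joined} if they lie on a common
line of $\cA$. Otherwise each is \emph{hidden} from the other.
\end{defn}

Hidden points measure the failure of supersolvability, and they appear in
this role in \cite{DS} and \cite[\S2]{DKP}. They are easy to count.

\begin{lem}\label{count}
If $\cA$ has type $(a,b)$ and $P$ is a point of multiplicity $m\ge2$, then
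\begin{equation}\label{hid}
\sum_{Q\text{ hidden from }P}(m_Q-1)=(a+1-m)(b+1-m).
\end{equation}
\end{lem}

\begin{proof}
The point $P$ contributes $m-1$ to the sum in \eqref{type}. On each line of
$\cA_P$, the other points contribute $|\cA|-m$. What is left is
$ab+a+b-(m-1)-m(a+b+1-m)$, which equals the right hand side.
\end{proof}

\begin{prop}\label{Classify}
Let $\cA\in\cS_\ell$ have type $(a,b)$ with $a\le5$, and let $P$ be any point
of highest multiplicity. Then $m_P=a-1$, no line of $\cA$ contains two points
hidden from $P$, and one of the following holds.
\[
\begin{array}{c|c|l}
\ell&(a,b)&\text{multiplicities of the points hidden from }P\\ \hline
9&(4,4)&(3,3)\\
12&(5,6)&(4,4)\\
11&(5,5)&(4,2),\ (3,3)\ \text{or}\ (3,2,2)
\end{array}
\]
\end{prop}

\begin{proof}
Put $m=m_P$. Since $a\ge1$, \eqref{type} shows that some line of $\cA$ misses
$P$. Any such line $H$ meets $\cA_P$ in $m$ points, so it contains exactly
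$n_{\cA,H}-m$ hidden points. Thus $m\le a$. The right hand side of
\eqref{hid} is then positive, so a hidden point exists, and therefore
$m\le a-1$.

Counting the lines which meet a given line, we get
$2a\le\ell-1\le a(m-1)$, so $m\ge3$. Suppose $m\le a-2$. Then $m=3$, $a=5$
and both inequalities are equalities. Hence $b=5$ and all intersection points
are triple. This is impossible, as the left hand side of \eqref{hid} would be
even and the right hand side $9$.

So $m=a-1\in\{3,4\}$, and each of the $b+2$ lines missing $P$ contains at
most one hidden point. Let $k$ be the number of hidden points. The sum
\eqref{hid} equals $2(b+1-m)\ge4$ and its terms are at most $3$, so $k\ge2$.
Counting the lines through the hidden points gives
\[
2(b+1-m)+k\le b+2,\qquad\text{that is,}\qquad b+k\le2m.
\]
As $b\ge m+1$, the triple $(m,b,k)$ is $(3,4,2)$, $(4,6,2)$, $(4,5,2)$ or
$(4,5,3)$. The multiplicities follow from \eqref{hid} and $m_Q\le m$.
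\end{proof}

\section{Determination of $\cS_9$ and $\cS_{12}$}\label{S9}

In this section we treat the first two rows of Proposition \ref{Classify}
together.

\subsection{Three pencils}
It is well known that three pencils of lines encode the group law of
$(\bC,+)$ or $\bC^\times$; see \cite{Y} and \cite[\S5]{ARS}. We combine this
with the pigeonhole argument behind Freiman's theorem on sets of doubling
less than $3/2$ \cite{F}.

\begin{lem}\label{pencils}
Let $P,Q,R$ be distinct points and $k\ge2$. Take $k$ lines through $Q$ and
$k$ lines through $R$, none of which contains two of the three points.
Suppose that their $k^2$ crossing points are covered by $s<3k/2$ lines
through $P$. Then, in suitable affine coordinates with origin $P$, the given
lines are
\[
x=\xi\quad(\xi\in X),\qquad y=\eta\quad(\eta\in Y),
\]
where $X$ and $Y$ consist of roots of unity. If $s=k$, both $X$ and $Y$ are
the group of $k$-th roots of unity.
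\end{lem}

\begin{proof}
Send $\overline{QR}$ to infinity, so that the lines take the form $x=\xi$
and $y=\eta$. If $P\notin\overline{QR}$, make it the origin and put
$G=\bC^\times$. The lines through $P$ are then the level sets of $y/x$.
If $P\in\overline{QR}$, rescale so that the affine lines through $P$ are the
level sets of $y-x$, and put $G=(\bC,+)$. Writing $G$ multiplicatively in
both cases, we have $X,Y\subset G$ and $|YX^{-1}|\le s$. Letting $G$ act on
each coordinate, we may assume that $X$ and $Y$ contain the identity.

Put $K=XX^{-1}$. Any two of the sets $Y\xi^{-1}$ share at least $2k-s$
elements, so
\[
|Y\cap gY|\ge2k-s>k/2\qquad(g\in K).
\]
Hence $gY$ meets $hY$ for all $g,h\in K$. This gives
$K\subset KK^{-1}\subset YY^{-1}$, and by symmetry $YY^{-1}\subset K$. So $K$
is a finite subgroup of $G$ containing $X$ and $Y$. Since $(\bC,+)$ is
torsion free, $G=\bC^\times$. If $s=k$, then $gY=Y$ for all $g\in K$, and so
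$X=Y=K$.
\end{proof}

\subsection{Realization of $\cA\in\cS_9\cup\cS_{12}$}
For $r=3,4$, let $\cM_r$ be the arrangement
\[
(x^r-y^r)(y^r-z^r)(z^r-x^r)=0.
\]
Its intersection points are the three coordinate vertices, of multiplicity
$r$, and $r^2$ further triple points. Each of its lines contains $r+1$ of
them. Thus $\cM_3$ satisfies (i) and $\cM_4$ satisfies (iii). Their lines are
defined over $\bQ[\sqrt{-3}]$ and $\bQ[\sqrt{-1}]$ respectively.

\begin{prop}\label{mono}
For $r=3,4$, every $\cA\in\cS_{3r}$ is projectively equivalent to $\cM_r$.
\end{prop}

\begin{proof}
By Proposition \ref{Classify} there are points $P,Q,R$ of multiplicity $r$,
no two of them joined, such that only $Q$ and $R$ are hidden from $P$. Hence
$\cA=\cA_P\sqcup\cA_Q\sqcup\cA_R$, and the crossing points of $\cA_Q$ with
$\cA_R$ lie on the $r$ lines of $\cA_P$. By Lemma \ref{pencils}, we may take
$\cA_Q$ and $\cA_R$ to be $x^r=1$ and $y^r=1$, with $P$ the origin. Then
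$\cA_P$ is $x^r=y^r$.
\end{proof}

\section{Determination of $\cS_{11}$}\label{S11}

Let $\cP$ consist of the line at infinity and the ten lines through pairs of
vertices of a regular pentagon. The vertices are its quadruple points, and it
has five triple points at infinity. Its double points are the five crossings
of diagonals and the five crossings of prolonged sides. Every line contains
five intersection points, so $\cP$ satisfies (ii). This section proves the
following.

\begin{prop}\label{pent}
Every $\cA\in\cS_{11}$ is projectively equivalent to $\cP$, and is realized
over $\bQ[\sqrt5]$.
\end{prop}

\subsection{Absence of the cases $(4,2)$ and $(3,3)$}\label{absence}
Let $P$ be a quadruple point of $\cA\in\cS_{11}$, and suppose that only two
points $Q,R$ are hidden from it. By Proposition \ref{Classify},
\[
\cA=\cA_P\sqcup\cA_Q\sqcup\cA_R\sqcup\{H\}
\]
for one further line $H$. All intersection points other than $Q$ and $R$ lie
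on lines of $\cA_P$.

Suppose $(m_Q,m_R)=(4,2)$. Send $\overline{PQ}$ to infinity, and write the
lines of $\cA_P$ and $\cA_Q$ as $x=x_i$ and $y=y_i$ $(1\le i\le4)$. Let $K$
be any of the three remaining lines. The four points where $K$ meets $\cA_Q$
differ from $Q$ and $R$, so they are the four points where $K$ meets $\cA_P$.
Hence $K$ contains their centroid $\frac14(\sum x_i,\sum y_i)$, which does
not depend on $K$. The three lines are therefore concurrent, contrary to
$R\notin H$.

Suppose $(m_Q,m_R)=(3,3)$, and take the coordinates of Lemma \ref{pencils}
with $k=3$ and $s=4$. Each line of $\cA_P$ contains a point of $X\times Y$,
for otherwise it would carry $1+3+3>5$ intersection points. So its equation
is $y=\gamma x$ with $|\gamma|=1$. As $H$ misses $P$, $Q$ and $R$, its
equation is $px+qy=1$ with $pq\ne0$. For $\xi\in X$, the point where $H$
meets $x=\xi$ lies on a line $y=\gamma x$ of $\cA_P$, whence
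$\xi^{-1}=p+q\gamma$. The three numbers $\xi^{-1}$ thus lie on both of the
circles $|t|=1$ and $|t-p|=|q|$ in $\bC$. These circles have different
centers, a contradiction.

\subsection{Lattice structure of $\cA\in\cS_{11}$}
By \S\ref{absence}, the points hidden from any quadruple point $P$ have
multiplicities $(3,2,2)$. So any two quadruple points are joined. Moreover,
each of the seven lines missing $P$ contains a hidden point, and hence five
intersection points.

Let $t_4$ be the number of quadruple points. For $m=2,3,4$ the expression
$\binom m2-3(m-1)+m$ equals $0,0,1$. Summing it over all intersection points,
we obtain
\begin{equation}\label{t4}
t_4=55-3\cdot35+\sum_{H\in\cA}n_{\cA,H}=5-\sum_{H\in\cA}(5-n_{\cA,H}).
\end{equation}
(This is a case of the budget identity of \cite{AS}.) Suppose that
$n_{\cA,H}\le4$ for some $H\in\cA$. Then $H$ contains every quadruple point.
From $\sum_{Q\in H}(m_Q-1)=10$ we get $n_{\cA,H}=4$ and $t_4\in\{2,3\}$. In
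particular $H$ is the only such line, and \eqref{t4} gives $t_4=4$, a
contradiction.

Therefore every line contains five intersection points, and $t_4=5$. No three
quadruple points are collinear, because $3+3+3+1+1>10$. So $\cA$ consists of
the ten lines joining the quadruple points $P_0,\dots,P_4$, together with one
line missing all of them. We send that line to infinity. At most two of the
ten joins pass through each of its five intersection points, so the joins
form five parallel pairs.

\subsection{Realization of $\cA\in\cS_{11}$}
Write $ij$ for $\overline{P_iP_j}$. Each parallel pair omits one of the five
points. Each point is omitted by exactly one pair, since its four joins have
different directions. Number the points so that $14\parallel23$. After
exchanging the labels $2$ and $3$ if necessary, the pair omitting $P_1$ is
$02\parallel34$. The pair omitting $P_4$ must then be $03\parallel12$. This
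leaves $01\parallel24$ and $04\parallel13$.

By the last two relations, we can choose affine coordinates with
\[
P_0=(0,0),\quad P_1=(1,0),\quad P_4=(0,1),\quad P_2=(s,1),\quad P_3=(1,s').
\]
Now $14\parallel23$ gives $s'=s$, and $02\parallel34$ gives $s(s-1)=1$. Hence
$s\in\bQ[\sqrt5]$. A regular pentagon satisfies the five relations whether
its vertices are numbered along the boundary or along the star. In the first
case $|s|$ is the ratio of a diagonal to a side, and in the second it is the
inverse ratio. So both roots $s$ give $\cP$, and Proposition \ref{pent} is
proved.

\section{Addition to $\cM_3$, $\cP$ and $\cM_4$}\label{add}

Call an arrangement \emph{exceptional} if it is projectively equivalent to
$\cM_3$, $\cP$ or $\cM_4$. By Propositions \ref{mono} and \ref{pent}, these
are exactly the arrangements described by (i)--(iii). In an exceptional
arrangement of type $(a,b)$, every line contains exactly $a$ intersection
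points.

\begin{lem}\label{swap}
Let $\cE$ be exceptional of type $(a,b)$.
\begin{enumerate}
\item There is a line $L\notin\cE$ with $n_{\cE,L}=a+1$.
\item For every such $L$, the arrangement $\cB=\cE\cup\{L\}$ has a line $H$
such that $n_{\cB,H}=a+1$ and $\cB\setminus\{H\}$ is not exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\cM_r$ take $z=0$, which meets it in $r+2$ points. For $\cP$ take an
axis of symmetry. The intersection points on it are one vertex and two double
points, so $n_{\cP,L}=11-5=6$.

(2) Call two lines of $\cE$ \emph{adjacent} if they meet in a double point of
$\cE$. For $\cM_r$ the resulting graph has no edges. For $\cP$ it consists of
two $5$-cycles and an isolated vertex.

Let $N$ be the set of lines of $\cE$ whose common point with $L$ is not an
intersection point of $\cE$. For $H\in\cE$, the number $n_{\cB,H}$ is $a+1$
if $H\in N$, and $a$ otherwise. We claim that $|N|\ge2$. If not, at least $a$
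of the $a+1$ points where $L$ meets $\cE$ are intersection points of $\cE$.
For $\cM_r$ this needs $3a>3r$ lines. For $\cP$, which has $11$ lines, it
forces five double points onto $L$. They would give five disjoint edges in
two $5$-cycles, which is impossible.

If $N$ contains two distinct non-adjacent lines $H$ and $K$, then $K$ still
has $a+1$ intersection points in $\cB\setminus\{H\}$. Otherwise $\cE$ is
pentagonal and $N$ is a single edge $\{H,K\}$. The other neighbor $K'$ of $H$
is not in $N$, and $H\cap K'\notin L$ because $H\in N$. So $K'$ has only
$a-1$ intersection points in $\cB\setminus\{H\}$. In both cases
$\cB\setminus\{H\}$, which has as many lines as $\cE$, is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{le5}]
We prove the first assertion by induction on $\ell=|\cA|$, the case $\ell=1$
being trivial. If $\cA\in\cS_\ell$, it is exceptional by Propositions
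\ref{Classify}, \ref{mono} and \ref{pent}. If not, Theorem \ref{fac} and
Lemma \ref{del} give $L\in\cA$ such that $\cE=\cA\setminus\{L\}$ is free. By
Theorem \ref{ad}, a free deletion does not raise the smaller exponent, so the
induction hypothesis applies to it. If $\cE$ is inductively free, then so is
$\cA$.

Otherwise $\cE$ is exceptional, of type $(4,4)$, $(5,5)$ or $(5,6)$. Since
$a\le5$, Theorem \ref{ad} shows that $\cA$ has type $(4,5)$, $(5,6)$ or
$(5,7)$ respectively, and that $n_{\cE,L}=a+1$. Take $H$ as in Lemma
\ref{swap} (2). Then $\cA\setminus\{H\}$ is free by Lemma \ref{del} and is
not exceptional. By induction it is inductively free, and so is $\cA$.

Finally, let $\cA$ be free and exceptional, and take $L$ as in Lemma
\ref{swap} (1). By Theorem \ref{ad}, $\cA\cup\{L\}$ is free of type
$(a,b+1)$. It is not exceptional, since $L$ carries $a+1$ intersection
points. So it is inductively free by the first assertion, and removing $L$
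shows that $\cA$ is recursively free.
\end{proof}

Theorem \ref{Main} (1) follows, because $|\cA|\le12$ implies $a\le5$.

\begin{rem}
All three exceptions occur. The reflection arrangements $\cM_3$ and $\cM_4$
are free \cite[Chapter 6]{OT}, and so is $\cP$ \cite[Example 4.59]{OT}. By
Theorem \ref{ad}, none of them stays free when a line is removed.
\end{rem}

\section{Example in $\cF_{13}\setminus\cR_{13}$}\label{13}

\subsection{Defining equation of $\cA$}\label{eq}
Put $U=\{2,-3/2,-1/3\}$, and define $\cA$ by
\[
xyz\,(x+y+z)\prod_{u\in U}(x-uy)(y-uz)(z-ux)=0.
\]
It is invariant under the \emph{rotation} $(x:y:z)\mapsto(y:z:x)$. Let $H_0$
be the line $x+y+z=0$. For each $u\in U$, the three lines involving $u$ form
a triangle $\Delta_u$. Up to rotation, the intersection points are as
follows.
\[
\begin{array}{l|l|c|c}
&\text{representatives}&\text{multiplicity}&\text{number}\\ \hline
\text{vertices}&(0:0:1)&5&3\\
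\text{side points}&(v:1:0),\ v\in U\cup\{-1\}&2&12\\
\text{quadruple points}&(2:1:-3)&4&3\\
\text{triple points}&(6:3:-2)&3&3\\
\text{corners of the }\Delta_u&(1:u^2:u),\ u\in U&2&9
\end{array}
\]
The first two rows list the points on $xyz=0$. We call the others
\emph{inner}. At an inner point the ratios $x/y$, $y/z$, $z/x$ have product
$1$, as do the elements of $U$. If two of the ratios are distinct elements of
$U$, the three ratios are therefore an ordering of $U$. The orderings of one
parity give the triple points. Those of the other parity give the quadruple
points, which lie on $H_0$ and account for all its intersections with the
triangles. If two of the ratios equal $u\in U$, the third is
$u^{-2}\notin U$, and we get a corner of $\Delta_u$.

It follows that $n_{\cA,H}=6$ for every $H\in\cA$. A coordinate line contains
two vertices and four side points, and $H_0$ contains three side points and
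three quadruple points. A line of $\Delta_u$ contains two corners and one
point of each other kind.

\subsection{Freeness of $\cA$}
We have $D(\cA)=S\theta_E\oplus D_0$, where
$D_0=\{\theta\in D(\cA)\mid\theta(x)=0\}$.

First, $D_0$ vanishes in degrees at most $5$. The reason is that the points
hidden from a vertex are not collinear; for this principle see
\cite[\S2]{DKP}. Explicitly, let $\theta=f\partial_y+g\partial_z\in D_0$ be
homogeneous of degree at most $5$. Then $f=hy\prod_{u\in U}(x-uy)$ with
$\deg h\le1$. At $(1:u^2:u)$ both $\theta(z-ux)=g$ and $\theta(y-uz)=f-ug$
vanish, and hence so does $h$. These three points are not collinear, so
$f=0$. Now $g$ is divisible by the eight forms $\alpha_H$ which involve $z$,
and so $g=0$.

Next we count derivations of degree $6$. They form a space of dimension
$3\cdot28=84$, on which we impose the conditions for the $13$ lines one after
another. Suppose that $H$ is added to $\cB\subset\cA\setminus\{H\}$. Then
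$w_\cB(H)\le w_{\cA\setminus\{H\}}(H)=6$, so by Theorem \ref{poly} this step
imposes at most $7-w_\cB(H)$ linear conditions. A point of multiplicity $m$
in $\cA$ contributes $1+\dots+(m-2)$ to the sum of the $13$ numbers
$w_\cB(H)$. That sum is therefore $3(6+3+1)=30$, and
\[
\dim(D_0)_6\ge84-(13\cdot7-30)-\dim S_5=23-21=2.
\]

Take linearly independent $\theta_1,\theta_2\in(D_0)_6$. If they were
dependent over $S$, we could write $\theta_i=f_i\theta$ with coprime forms
$f_1,f_2$ of positive degree. Each $\alpha_H$ is prime to one of the $f_i$,
so $\theta$ would be a nonzero element of $D_0$ of degree at most $5$. Hence
$\theta_E,\theta_1,\theta_2$ are independent over $S$. By Theorem
\ref{saito}, $\cA$ is free with exponents $(1,6,6)$.

\subsection{Non-recursive freeness of $\cA$}
By Theorem \ref{ad}, adding or removing a line $L$ preserves freeness only if
$n_{\cA,L}=7$. This fails for $L\in\cA$. It remains to show that
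$w_\cA(L)\le5$ for every $L\notin\cA$, since then $n_{\cA,L}\ge8$. Note that
such a line never contains two joined points.

\medskip\noindent
\textbf{Step 1.} \emph{If $L$ contains a vertex, then $w_\cA(L)\le5$.}

The points hidden from $(0:0:1)$ are the double points $(1:-1:0)$ and
$(1:u^2:u)$, $u\in U$. Their ratios $y/x$ are distinct, so a line through
$(0:0:1)$ contains at most one of them. Thus $w_\cA(L)\le4+1$.

\medskip\noindent
\textbf{Step 2.} \emph{The inner points contribute at most $4$ to
$w_\cA(L)$.}

The line $L$ contains at most one corner of each $\Delta_u$. So we may assume
that it contains a triple or quadruple point.

Suppose that it contains two such points. The quadruple points are joined to
one another by $H_0$. They are also joined to every triple point, because two
orderings of $U$ of opposite parity agree in one place. Hence $L$ contains
two triple points and no quadruple point. These two points lie on different
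lines of each $\Delta_u$, so every corner is joined to one of them. The third
triple point is not on $L$, as the three rotations of $(6,3,-2)$ have
determinant $\pm343$. The contribution is therefore $4$.

Suppose that $L$ contains just one such point $T$. After a rotation, $T$ is a
representative in the table of \S\ref{eq}. Exactly one corner of each
triangle is hidden from $T$, and the lines from $T$ to these corners are as
follows.
\[
\begin{array}{cc|cc}
\multicolumn{2}{c|}{T=(2:1:-3)}&\multicolumn{2}{c}{T=(6:3:-2)}\\ \hline
(1:4:2)&2x-y+z&(1:4:2)&2x-2y+3z\\
(9:-6:4)&2x+5y+3z&(-6:4:9)&5x-6y+6z\\
(-3:9:1)&4x+y+3z&(1:-3:9)&3x-8y-3z
\end{array}
\]
For each $T$ the three lines are distinct. So $L$ contains at most one
corner, and the contribution is at most $3+1$.

\medskip\noindent
\textbf{Step 3.} \emph{If $L$ contains an inner point, it contains at most
one side point.}

Suppose that it contains two. They lie on different coordinate lines, and
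they are not both on $H_0$. After a rotation, one is $(u:1:0)$ with $u\in U$,
and the other is $(0:v:1)$ or $(1:0:v)$ with $v\in U\cup\{-1\}$. We reduce
modulo $7$ in $\bZ[1/6]$. Every $u\in U$ satisfies $u\equiv u^{-2}\equiv2$.
Hence every inner point, scaled so that $z=1$, reduces to $(4,2,1)$. The
determinant of our three points is thus congruent to
\[
\det\begin{pmatrix}4&2&1\\2&1&0\\0&v&1\end{pmatrix}=2v
\qquad\text{or}\qquad
\det\begin{pmatrix}4&2&1\\2&1&0\\1&0&v\end{pmatrix}=-1.
\]
Neither is zero modulo $7$, so the points are not collinear.

\medskip
Now let $L$ contain no vertex. If it contains no inner point, then
$w_\cA(L)\le3$, since it meets each coordinate line once. Otherwise
$w_\cA(L)\le4+1$ by Steps 2 and 3. Together with Step 1, this shows that no
arrangement differing from $\cA$ by one line is free. Hence
$\cA\in\cF_{13}\setminus\cR_{13}$, which proves Theorem \ref{Main} (2).
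\qed

\end{document}
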